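\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lag}{\mathcal{L}ag}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{A short proof of the mirror theorem for split flag bundles}
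\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{O}, Oh used new moduli spaces of quasimaps to prove a mirror
theorem for the partial flag bundles of a sum of line bundles. We give a
short proof of this theorem and of its equivariant version, which needs
neither quasimaps nor any earlier mirror theorem. The poles of the
$I$-function and their residues are both read off from a symmetry of a
lattice sum of Gamma functions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A mirror theorem computes the genus zero Gromov--Witten invariants of a
variety from a hypergeometric series. In Givental's formulation the
invariants are encoded in a Lagrangian cone, and the theorem says that an
explicit series, the \emph{$I$-function}, gives a point of the cone.

For a fibre bundle, the $I$-function is assembled from the invariants of
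the base and the hypergeometric factors of the fibre. Brown \cite{B}
proved a mirror theorem of this kind for toric bundles. Oh \cite{O} proved
one for the partial flag bundles of a sum of line bundles, extending the
work of Bertram, Ciocan-Fontanine and Kim on flag varieties
\cite{BCK1,BCK2}. Ciocan-Fontanine and Koto \cite{CFK} recently found a
second proof, which also covers non-split bundles.

Flags are harder than toric fibres because each coefficient of the
$I$-function is a sum of many hypergeometric terms. The individual terms
have poles which no point of the cone can have (Remark \ref{example}). The
purpose of this article is to show that these poles cancel for an
elementary reason, which also determines the residues at the remaining
poles. The rest of the proof then runs as in the toric case.

\subsection*{The Lagrangian cone}
Let $Z$ be a smooth complex projective variety. By a \emph{series} we mean
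a formal power series in the Novikov variables $q^\beta$,
$\beta\in\Eff(Z)$, and finitely many other variables. The \emph{order} of
a monomial is the degree of $\beta$ against a fixed ample class plus the
total degree in the other variables. Cohomology has rational coefficients
unless stated otherwise. Coordinates dual to odd classes are odd, and all
our series are even.

An \emph{input} is a series $\bv(z)$ with coefficients in $H^*(Z)[z]$ and
no term of order zero. Numbering the marked points from $0$ to $m$, put
\begin{multline}\label{cone}
\cJ_Z(\bv)\ :=\ z+\bv(z)\\
+\sum_{(m,\beta)\neq(0,0),(1,0)}\frac{q^\beta}{m!}\,
(\ev_0)_*\left(\frac{\prod_{a=1}^m\ev_a^*\bv(-\psi_a)}{z-\psi_0}
\cap[\Mbar_{0,1+m}(Z,\beta)]^{vir}\right),
\end{multline}
expanded in $z^{-1}$. The cone $\Lag_Z$ of \cite{CG,G2} consists of the
series $\cJ_Z(\bv)|_{z\mapsto-z}$. Thus $G(-z)$ lies on $-z^{-1}\Lag_Z$
exactly when $zG=\cJ_Z(\bv)$ for some input $\bv$.

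\subsection*{The main result}
Let $L_1,\dots,L_r$ be line bundles on a smooth projective variety $Y$,
and fix integers $0<r_1<\dots<r_n<r_{n+1}=r$. Let $\pi:X\to Y$ be the
bundle of flags of this type in $\bigoplus_jL_j$, with tautological
bundles
\[
\cF_1\subset\dots\subset\cF_n\subset\cF_{n+1}=\textstyle\bigoplus_j\pi^*L_j,
\qquad \operatorname{rank}\cF_i=r_i .
\]
We write a curve class on $X$ as $\beta=(d,D)$, where $D=\pi_*\beta$ and
$d_i=\beta(\det\cF_i^\vee)$, and put $q^\beta=q_1^{d_1}\cdots q_n^{d_n}Q^D$.
The $J$-function of the base is
\[
J_Y(z,u)\ :=\ z^{-1}\cJ_Y(u)\ =\ \sum_DQ^DJ_D(z,u),\qquad u\in H^*(Y).
\]

An \emph{array} is a family $x=(x_{i,l})$ with $1\le i\le n+1$ and
$1\le l\le r_i$. The group $W=\prod_{i\le n}\mathfrak S_{r_i}$ permutes
the entries within each of the first $n$ rows. Let $H$ be the array whose
$i$-th row consists of the Chern roots of $\cF_i^\vee$, with
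$H_{n+1,j}=-\pi^*c_1(L_j)$. Let $\Lambda_\beta$ be the set of integer
arrays $\bd$ with
\[
\textstyle\sum_ld_{i,l}=d_i\quad(i\le n),\qquad d_{n+1,j}=-D(L_j).
\]
For $m\in\ZZ$ and an integer array $\bd$, set
\begin{gather}
[y]_m\ :=\ \frac{\prod_{s=-\infty}^m(y+sz)}{\prod_{s=-\infty}^0(y+sz)},
\nonumber\\
A_\bd(x,z)\ :=\ \prod_{i=1}^n
\frac{\prod_{l\ne l'}\,[x_{i,l}-x_{i,l'}]_{d_{i,l}-d_{i,l'}}}
{\prod_{l,l'}\,[x_{i,l}-x_{i+1,l'}]_{d_{i,l}-d_{i+1,l'}}}.\label{Ad}
\end{gather}
Let $A_\beta$ be the sum of the $A_\bd$ over those $\bd\in\Lambda_\beta$
for which $(\bd,D)$ is an effective class on the abelianisation of $X$. In
\S\ref{restriction} we recall this space and explain why $A_\beta$ can be
evaluated at $H$. For $\bt=\sum_{i\le n}t_ic_1(\cF_i^\vee)$, Oh's
$I$-function is
\begin{equation}\label{I}
I_X(z,\bt,u)\ :=\ e^{\bt/z}\sum_{\beta=(d,D)\in\Eff(X)}
q^\beta e^{\beta(\bt)}\,\pi^*J_D(z,u)\,A_\beta(H,z).
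\end{equation}

\begin{Thm}[{Oh, \cite[Theorem 1.1]{O}}]\label{main}
The series $-zI_X(-z,\bt,u)$ is a point of $\Lag_X$.
\end{Thm}

\subsection*{The equivariant version}
The torus $\bS=(\CC^*)^r$ acts on $X$ by scaling the $L_j$. We choose the
equivariant parameters $\lambda_j$ so that
\[
h_j\ :=\ -c_1^\bS(L_j)\ =\ \lambda_j-c_1(L_j),
\]
and put $K=\QQ(\lambda_1,\dots,\lambda_r)$. Read equivariantly,
\eqref{cone} and \eqref{I} define $\cJ^\bS_X$, $\Lag_X^\bS$ and $I_X^\bS$.

\begin{Thm}[{Oh, \cite[Theorem 1.2]{O}}]\label{eqmain}
The series $-zI^\bS_X(-z,\bt,u)$ is a point of $\Lag^\bS_X$.
\end{Thm}

Both theorems will be deduced from the following criterion.

\begin{Thm}\label{char}
Let $G$ be a series with coefficients in
$(H^*_\bS(X)\otimes_{\QQ[\lambda]}K)(\!(z^{-1})\!)$ whose term of order
zero is $1$. Assume that $G$ satisfies
\begin{enumerate}
\item the recursion relation of \S\ref{rec}, and
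\item the vertex condition of \S\ref{vert}.
\end{enumerate}
Then $zG=\cJ_X^\bS(\bv)$, where $z+\bv$ is the polynomial part of $zG$.
\end{Thm}

\subsection*{Plan of the paper}
We prove Theorem \ref{char} in Section \ref{S:char}. We check the
recursion relation for $I_X^\bS$ in Section \ref{S:rec} and the vertex
condition in Section \ref{S:vert}. From Gromov--Witten theory we quote the
virtual localisation formula (\S\ref{proofchar}), the standard properties
of the $J$-function (\S\ref{operators}) and the quantum Riemann--Roch
theorem (Theorem \ref{QRR}).

\subsection*{Relationship to previous works}
Both earlier proofs also use the three quoted results and a
characterisation of the cone.

In addition, Oh constructs moduli spaces of quasimaps to fibre bundles,
proves that they are proper and gives them obstruction theories. He
expresses $I_X^\bS$ through these spaces using the computations of
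\cite{BCK1,BCK2}, and so locates its poles and proves a polynomiality
condition. The residues are computed separately.

Ciocan-Fontanine and Koto embed $X$ as a zero locus in a trivial flag
bundle. They extend the abelian/nonabelian correspondence for flag
varieties \cite{CKS} to trivial flag bundles, and prove a twisted mirror
theorem for the associated toric bundle.

Here all of these additional steps are replaced by Proposition \ref{key},
which concerns explicit rational functions and is proved in about a page.
In particular, we do not assume the case where $Y$ is a point. We do need
the torus action, so we do not recover the non-split case of \cite{CFK}.

\subsubsection*{What is borrowed}
Theorem \ref{char} and its proof are Brown's \cite[Theorem 2]{B}, with
flag varieties in place of toric fibres. The recursion goes back to
Givental \cite{G1}, and other versions appear in \cite{FL,CFK,M}. The
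method of Section \ref{S:vert} is due to Coates and Givental \cite{CG} and
to Coates, Corti, Iritani and Tseng \cite{CCIT1,CCIT2}; see \cite{JTY} for
toric bundles and \cite[Lemma 2.7]{IK} for a general form of Lemma
\ref{flow}.

The function $\Phi$ of Section \ref{S:rec} is a form of the familiar
Mellin--Barnes integrand of a flag variety. Tarasov and Varchenko
\cite[Proposition 6.19]{TV} show that closely related hypergeometric sums
have only simple poles. Milanov \cite{M} compares the poles of the
$J$-function of a GKM manifold with those of its Gamma class. For flag
varieties in quantum $K$-theory, Yan \cite{Y} obtains the cancellation of
poles by summing over broken orbits in the abelian quotient.

\subsubsection*{What is new}
Our contribution is the proof of Proposition \ref{key}, in which one
symmetry gives the poles and the residues together, and the resulting
direct route to Oh's theorem.

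\section{Characterisation theorem}\label{S:char}

\subsection{Fixed loci and orbits}\label{fixed}
The components of $X^\bS$ are sections $\mu:Y\to X$, one for each chain of
subsets
\[
I_1^\mu\subset\dots\subset I^\mu_n\subset I_{n+1}^\mu=\{1,\dots,r\},
\qquad|I_i^\mu|=r_i,
\]
with $\mu^*\cF_i=\bigoplus_{j\in I_i^\mu}L_j$. The normal bundle $N_\mu$
of $Y^\mu:=\mu(Y)$ is the sum of the $L_a^\vee\otimes L_b$ over the pairs
$(a,b)$ such that some $I_i^\mu$ contains $a$ but not $b$. We call the
corresponding classes $w=h_a-h_b$ the \emph{weights} of $\mu$, and write
$w\in N_\mu$. No two of them are proportional.

Each weight $\chi=h_a-h_b$ of $\mu$ is tangent to exactly one
one-dimensional orbit in each fibre. This orbit joins $Y^\mu$ to $Y^\nu$,
where $\nu$ is obtained from $\mu$ by exchanging $a$ and $b$. Its class
$d_{\mu,\nu}$ has degree $1$ on $\det\cF_i^\vee$ if $I_i^\mu$ contains $a$
but not $b$, and degree $0$ otherwise. The letters $\chi$, $a$, $b$, $\nu$
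are related in this way throughout Sections \ref{S:char} and \ref{S:rec}.

Exchanging $h_a$ and $h_b$ gives a bijection $w\mapsto\bar w$ from the
weights of $\mu$ to those of $\nu$. Define $\delta(w)\in\ZZ$ by
$\bar w=w-\delta(w)\chi$, and for $k\ge1$ put
\begin{equation}\label{C}
C_{\mu,\nu,k}\ :=\ \left.\frac{\chi+kz}{\prod_{w\in N_\mu}[w]_{k\delta(w)}}
\right|_{z=-\chi/k}.
\end{equation}
The numerator cancels one factor of $[\chi]_{2k}$, and no other factor
vanishes at $z=-\chi/k$. Every nonzero polynomial in the $h_j$ is
invertible in $H^*(Y,K)$, so \eqref{C} defines an element of this ring.

\subsection{Characterisation properties}
We write $G^\mu:=\mu^*G$. Both properties are required for every $\mu$.

\subsubsection{Recursion relation}\label{rec}
Each coefficient of $G^\mu$ is the expansion at $z=\infty$ of a rational
function, namely an element of $H^*(Y,K)[z,z^{-1}]$ divided by a product
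of \emph{distinct} factors $\chi+kz$ with $\chi\in N_\mu$ and $k\ge1$.
For all such $\chi$ and $k$,
\begin{equation}\label{recursion}
\big((\chi+kz)\,G^\mu\big)\big|_{z=-\chi/k}\ =\
q^{kd_{\mu,\nu}}\,C_{\mu,\nu,k}\,G^\nu(-\chi/k).
\end{equation}
The right side is defined because no positive multiple of $\chi$ is a
weight of $\nu$.

\subsubsection{Vertex condition}\label{vert}
Let $\varpi$ and $f$ be the projection and the universal map of the
universal curve over $\Mbar_{0,1+m}(Y,D)$. Define $\cJ^\mu$ by
\eqref{cone} for $Z=Y$, with Novikov variables $q^{\mu_*D}$ and with the
virtual class multiplied by
\begin{equation}\label{twist}
e_\bS\big(\ev_0^*N_\mu-R\varpi_*f^*N_\mu\big).
\end{equation}
The $\psi$-classes are nilpotent here. So we may allow inputs $\bw$ with
coefficients in $H^*(Y,K)[\![z]\!]$, and $\cJ^\mu(\bw)-z-\bw$ has
coefficients in $z^{-1}H^*(Y,K)[z^{-1}]$. The vertex condition says that
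the Laurent expansion of $zG^\mu$ at $z=0$ is $\cJ^\mu(\bw)$ for some such
$\bw$.

\subsection{Proof of Theorem \ref{char}}\label{proofchar}
For a collection $F=(F^\mu)$ of series whose coefficients are rational
functions of the shape described in \S\ref{rec}, put
\[
\cR^\mu[F]\ :=\ \sum_{\chi\in N_\mu}\sum_{k\ge1}
\frac{q^{kd_{\mu,\nu}}\,C_{\mu,\nu,k}\,F^\nu(-\chi/k)}{\chi+kz}.
\]
This is regular at $z=0$, so it can be used as an input of $\cJ^\mu$. We
show that $zG$ and $\cJ_X^\bS(\bv)$ both solve the system
\begin{equation}\label{system}
F^\mu\ =\ \cJ^\mu\big(\mu^*\bv+\cR^\mu[F]\big)\qquad\text{for all }\mu,
\end{equation}
and that the solution is unique.

\subsubsection*{Step 1: $zG$ is a solution}
By the recursion relation, the partial fraction decomposition of $zG^\mu$
is
\[
zG^\mu\ =\ z+\mu^*\bv+\cR^\mu[zG]+(\text{negative powers of }z).
\]
So the input in the vertex condition must be $\bw=\mu^*\bv+\cR^\mu[zG]$.

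\subsubsection*{Step 2: the localisation formula}
The domain of an $\bS$-fixed stable map to $X$ is a tree of vertices and
legs. A \emph{vertex} is a maximal connected subcurve mapping into some
$Y^\mu$. A \emph{leg} is a $k$-fold cover of the closure of a
one-dimensional orbit, totally ramified at its two ends and with no other
special points. The tangent lines at the ends of a leg have Chern classes
$\chi/k$ over $Y^\mu$ and $-\chi/k$ over $Y^\nu$.

We apply virtual localisation \cite{GP}. The bundle $\pi^*T_Y$ contributes
only to the fixed part of the obstruction theory. The vertical tangent
bundle $T_\pi$ contributes only to the moving part, apart from one zero
weight on each leg, which cancels the rotations of that leg. Thus, up to
automorphisms, a fixed locus is a fibre product over $Y$ of spaces of
stable maps to $Y$, one for each vertex, with the induced virtual class.
The inverse Euler class of its virtual normal bundle, divided by the
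number of deck transformations, is the product of the following factors,
in which $\omega$ and $\omega'$ denote Chern classes of tangent lines to
the domain:
\begin{itemize}
\item $1/e_\bS(R\varpi_*f^*N_\mu)$ for each vertex in $Y^\mu$;
\item $1/\big(k\,e_\bS((R\varpi_*f^*T_\pi)^{\mathrm{mov}})\big)$ for each
leg of degree $k$;
\item $e_\bS(N_\mu)/(\omega+\omega')$ for each node on a leg which maps to
$Y^\mu$;
\item $\omega$ for each end of a leg which is neither a node nor marked.
\end{itemize}

Let us compute the factor of a leg. A class in the equivariant $K$-theory
of an orbit closure is determined by its two restrictions to the fixed
points. So there $T_\pi$ is a sum of line bundles, one for each
$w\in N_\mu$, with weights $w$, $\bar w$ and degree $\delta(w)$. The
pullback of this line bundle to the leg has weights $w-s\chi/k$, with
$0\le s\le k\delta(w)$ in $H^0$ and $k\delta(w)<s<0$ in $H^1$. The product
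of the former divided by the product of the latter is
$w\,[w]_{k\delta(w)}$ at $z=-\chi/k$. This computation is valid in the
family over $Y$, because $X$ is associated with the principal
$\bS$-bundle of the $L_j$. After removing the zero weight, we find that
the factor of the leg is
\[
C_{\mu,\nu,k}\big/\big(k\,e_\bS(N_\mu)\big).
\]

\subsubsection*{Step 3: $F=\cJ_X^\bS(\bv)$ is a solution}
The fixed loci contributing to $F^\mu-z-\mu^*\bv$ are those on which the
$0$-th marked point $p_0$ maps to $Y^\mu$. For these, $\mu^*(\ev_0)_*$ is
$e_\bS(N_\mu)$ times the pushforward to $Y^\mu$. On such a locus $\psi_0$
is either $-\chi/k$ or nilpotent, so the coefficients of $F^\mu$ have the
shape described in \S\ref{rec}.

Suppose that $p_0$ is an end of a leg of degree $k$ from $Y^\mu$ to
$Y^\nu$. The leg and $p_0$ contribute
\[
q^{kd_{\mu,\nu}}\cdot\frac{e_\bS(N_\mu)}{z+\chi/k}\cdot
\frac{C_{\mu,\nu,k}}{k\,e_\bS(N_\mu)}\ =\
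\frac{q^{kd_{\mu,\nu}}C_{\mu,\nu,k}}{\chi+kz}.
\]
The other end contributes $-\chi/k$ if it is not special, and
$\nu^*\bv(-\chi/k)$ if it is marked. If it is a node, the rest of the
curve is an arbitrary fixed stable map with its $0$-th marked point in
$Y^\nu$, and the factor of the node is $e_\bS(N_\nu)/(-\chi/k-\psi_0)$.
The sum over such maps is $F^\nu-z-\nu^*\bv$ evaluated at $z=-\chi/k$. The
three cases add up to $F^\nu(-\chi/k)$. Hence the loci with $p_0$ on a leg
contribute $\cR^\mu[F]$.

Suppose that $p_0$ lies on a vertex. The vertex and the factor
$e_\bS(N_\mu)$ give the class \eqref{twist}. Each other marked point on
the vertex contributes $\mu^*\bv(-\psi)$. A branch attached to the vertex
is a fixed stable map of the kind considered in the previous paragraph,
and the factor of the attaching node is $e_\bS(N_\mu)/(z+\chi/k)$ at
$z=-\psi$. So the sum over all branches at a given point is
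$\cR^\mu[F](-\psi)$. Hence these loci contribute the sum over $(m,D)$ in
$\cJ^\mu(\mu^*\bv+\cR^\mu[F])$. This proves \eqref{system}.

\subsubsection*{Step 4: uniqueness}
Each term of $\cR^\mu[F]$ contains a factor $q^{kd_{\mu,\nu}}$ of positive
order. So the terms of a given order on the right of \eqref{system}
involve only terms of $F$ of smaller order, and \eqref{system} determines
$F$ by induction. \qed

\section{Recursion relation for the $I$-function}\label{S:rec}

The following observation is used twice.

\begin{Lemma}\label{sym}
Let $\Psi$ be a meromorphic function near the origin of the space of
arrays. Suppose that its poles are at most simple and lie on certain
diagonals $x_{i,l}=x_{i,l'}$, and that $\Psi$ is symmetric in each of
these pairs of variables. Then $\Psi$ is holomorphic.
\end{Lemma}

\begin{proof}
The function $(x_{i,l}-x_{i,l'})\Psi$ is antisymmetric in the two
variables and holomorphic at a general point of their diagonal. So it
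vanishes there, and the polar divisor of $\Psi$ is empty.
\end{proof}

\subsection{Restriction to the fixed loci}\label{restriction}
The abelianisation of $X$ is the top of a tower
$X_1\to\dots\to X_{n+1}=Y$. Starting from $L_{n+1,j}=L_j$, one takes $X_i$
to be the fibre product over $X_{i+1}$ of $r_i$ copies of
$\PP(\bigoplus_{l'}L_{i+1,l'})$, with tautological line bundles $L_{i,l}$.
The class $(\bd,D)$ projects to $D$ and has degree $d_{i,l}$ on
$L_{i,l}^\vee$. Each $L_{i,l}^\vee$ is a quotient of a sum of copies of
the $L_j^\vee$, so on effective classes $d_{i,l}$ is bounded below in
terms of $D$. Hence $A_\beta$ is a finite sum. It is $W$-invariant because
$W$ acts on $X_1$.

Since $[y]_m[-y]_{-m}=(-1)^m(y+mz)/y$, the poles of $A_\beta$ along the
diagonals are at most simple, and Lemma \ref{sym} removes them. The other
denominators have the form $x_{i,l}-x_{i+1,l'}+sz$ with $s\ge1$. So the
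expansion of $A_\beta$ in $z^{-1}$ has $W$-invariant polynomial
coefficients, which can be evaluated at $H$. In particular, $I_X^\bS$ has
coefficients in $H_\bS^*(X)(\!(z^{-1})\!)$ and becomes $I_X$ at
$\lambda=0$.

Let $x^\mu(h)$ be the array whose $i$-th row is $(h_j)_{j\in I_i^\mu}$,
where the last row is in its natural order and the others are in any
order. Restriction to $Y^\mu$ replaces $H$ by $x^\mu(h)$. For $D$
effective and any $d\in\ZZ^n$, put
\begin{equation}\label{Amu}
A^\mu_\beta(h,z)\ :=\ \sum_{\bd\in\Lambda_\beta}A_\bd(x^\mu(h),z),
\qquad\beta=(d,D).
\end{equation}
This sum runs over \emph{all} of $\Lambda_\beta$, and it does not depend
on the chosen orders.

\begin{Lemma}\label{range}
The sum \eqref{Amu} has finitely many nonzero terms, and $A_0^\mu=1$. It
equals $\mu^*A_\beta(H,z)$ if $\beta$ is effective, and $0$ otherwise.
\end{Lemma}

\begin{proof}
Label the $i$-th row of $\bd$ by $j\in I_i^\mu$, and put
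\begin{equation}\label{m}
m_{i,j}\ :=\ d_{i,j}-d_{i+1,j},\qquad i\le n,\quad j\in I_i^\mu .
\end{equation}
Then $A_\bd(x^\mu(h),z)$ contains the factor $1/[0]_m$ for each
$m=m_{i,j}$. This factor is $1/(m!\,z^m)$ for $m\ge0$ and zero for $m<0$.
So only arrays with all $m_{i,j}\ge0$ contribute.

Such an array has $d_{i,j}\ge d_{n+1,j}$. Hence there are finitely many of
them, and only the zero array if $\beta=0$. If there is one, then
$\beta-\mu_*D$ is a sum of classes of lines in a fibre, so $\beta$ is
effective. Finally, each such array occurs in $A_\beta$. Indeed, start
from $D$ and at each stage lift from $X_{i+1}$ to $X_i$ along the section
given by $L_{i,j}=L_{i+1,j}$, adding $m_{i,j}$ lines in the $j$-th factor.
The result is the class $(\bd,D)$, which is therefore effective.
\end{proof}

\subsection{Poles and residues}
In the next proposition $h_1,\dots,h_r$ are independent variables.

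\begin{Prop}\label{key}
The function $A_\beta^\mu$ is an element of $\QQ[h,z,z^{-1}]$ divided by a
product of distinct factors $\chi+kz$ with $\chi\in N_\mu$ and $k\ge1$.
On each hyperplane $\chi+kz=0$ we have
\[
(\chi+kz)\,A_\beta^\mu\ =\ C_{\mu,\nu,k}\,A^\nu_{\beta-kd_{\mu,\nu}} .
\]
\end{Prop}

\begin{proof}
The denominators in \eqref{Amu} are products of $z$ and linear forms
$h_j-h_{j'}+sz$. So it suffices to find the poles in $h\in\CC^r$, and to
check the identity, for each fixed real $z>0$.

\subsubsection*{Step 1: a lattice sum}
Let $\gamma(y):=z^{y/z}\,\Gamma(1+y/z)$. This function has no zeros, its
poles are simple and lie at $y=-z,-2z,\dots$, and
\[
\gamma(0)=1,\qquad\gamma(y+mz)=[y]_m\,\gamma(y).
\]
Consider the $W$-invariant meromorphic function
\[
\Phi(x)\ :=\ \prod_{i=1}^n
\frac{\prod_{l\ne l'}\gamma(x_{i,l}-x_{i,l'})}
{\prod_{l,l'}\gamma(x_{i,l}-x_{i+1,l'})}.
\]
Since $\gamma(y)$ and $\gamma(-y)$ have no common pole, the poles of
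$\Phi$ are simple. They lie on hyperplanes $x_{i,l}-x_{i,l'}\in z\ZZ$ with
$i\le n$ and $l\neq l'$. We have $A_\bd(x,z)=\Phi(x+z\bd)/\Phi(x)$.

At $x=x^\mu(h)$, the only factors of $\Phi$ left after cancellation are
$1/\gamma(h_j-h_{j'})$ with $j\in I_i^\mu$ and
$j'\in I_{i+1}^\mu\setminus I_i^\mu$. There is one for each weight of
$\mu$. Therefore, for general $h$,
\begin{equation}\label{B}
B_\beta^\mu(h)\ :=\ \frac{A^\mu_\beta(h,z)}{\prod_{w\in N_\mu}\gamma(w)}
\ =\ \sum_{x\,\in\,x^\mu(h)+z\Lambda_\beta}\Phi(x).
\end{equation}

\subsubsection*{Step 2: symmetry}
We claim that $B_\beta^\mu$ is holomorphic at every $h^0\in\CC^r$, and
that its value there depends only on the set of arrays
\[
\Omega\ :=\ x^\mu(h^0)+z\Lambda_\beta .
\]
For $M>0$ and a small array $\xi$, consider the finite sum
\[
\Psi_M(\xi)\ :=\ \sum_{x\in\Omega,\ |x|\le M}\Phi(x+\xi),
\]
where $|x|=\max|x_{i,l}|$. Near $\xi=0$ its poles are at most simple. They
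lie on those diagonals $\xi_{i,l}=\xi_{i,l'}$, $i\le n$, for which
$x_{i,l}-x_{i,l'}\in z\ZZ$ for one, and hence every, $x\in\Omega$.

For such a pair, exchanging $x_{i,l}$ and $x_{i,l'}$ changes $x$ by an
element of $z\Lambda_0$. So this exchange preserves $\Omega$. It also
preserves $|x|$ and $\Phi$, and hence $\Psi_M$. By Lemma \ref{sym},
$\Psi_M$ is holomorphic near $0$.

For large $M$, the sum $\Psi_M$ includes all the arrays which contribute
to \eqref{Amu}. Then $B_\beta^\mu(h^0+\eta)=\Psi_M(x^\mu(\eta))$ for small
general $\eta$. So $B^\mu_\beta$ is holomorphic at $h^0$, and
$B_\beta^\mu(h^0)=\Psi_M(0)$ for all large $M$. This proves the claim.

\subsubsection*{Step 3: conclusion}
Since $B_\beta^\mu$ is entire, the poles of
$A_\beta^\mu=B_\beta^\mu\prod_w\gamma(w)$ are at most those of
$\prod_w\gamma(w)$. This is the first assertion.

The array $x^\nu(h)$ is obtained from $x^\mu(h)$ by replacing $h_a$ with
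$h_b$ in the rows which contain $h_a$ but not $h_b$. On the hyperplane
$\chi+kz=0$ we have $h_b=h_a+kz$, so this adds an element of
$z\Lambda_{kd_{\mu,\nu}}$. Hence
\[
x^\mu(h)+z\Lambda_\beta\ =\ x^\nu(h)+z\Lambda_{\beta-kd_{\mu,\nu}},
\]
and Step 2 gives $B_\beta^\mu=B^\nu_{\beta-kd_{\mu,\nu}}$ on the
hyperplane. Now write
\[
(\chi+kz)\,A_\beta^\mu\ =\
\frac{\chi+kz}{\prod_{w\in N_\mu}[w]_{k\delta(w)}}\cdot
B_\beta^\mu\prod_{w\in N_\mu}\gamma\big(w+k\delta(w)z\big).
\]
On the hyperplane $w+k\delta(w)z=\bar w$. So at a general point of it the
right side is
\[
C_{\mu,\nu,k}\cdot B^\nu_{\beta-kd_{\mu,\nu}}
\prod_{\bar w\in N_\nu}\gamma(\bar w)
\ =\ C_{\mu,\nu,k}\,A^\nu_{\beta-kd_{\mu,\nu}}.\qedhere
\]
\end{proof}

\begin{Cor}\label{recI}
The recursion relation holds for $I_X^\bS$.
\end{Cor}

\begin{proof}
By Lemma \ref{range},
\begin{equation}\label{Imu}
\mu^*I_X^\bS\ =\ \sum_{D\in\Eff(Y)}\ \sum_{d\in\ZZ^n}
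q^\beta\,e^{\mu^*\bt/z+\beta(\bt)}\,J_D(z,u)\,A_\beta^\mu(h,z).
\end{equation}
The coefficients of $J_D$ and of the exponential are Laurent polynomials
in $z$, so Proposition \ref{key} gives the required denominators. The
classes $\beta$ and $\beta-kd_{\mu,\nu}$ have the same $D$. Moreover
$\mu^*\bt-\nu^*\bt=d_{\mu,\nu}(\bt)\,\chi$, so at $z=-\chi/k$
\[
\mu^*\bt/z+\beta(\bt)\ =\ \nu^*\bt/z+(\beta-kd_{\mu,\nu})(\bt).
\]
Thus \eqref{recursion} follows from Proposition \ref{key} term by term.
\end{proof}

\begin{Rmk}\label{example}
Take complete flags in $\CC^3$, with $I_i^\mu=\{1,\dots,i\}$, $d=(2,2)$ and
$z=1$. Writing $w=h_1-h_2$ and $w'=h_2-h_3$, the sum \eqref{Amu} is
\begin{multline*}
\frac1{2w(w+1)^2(w+2)\,[w+w']_2}
+\frac1{(1-w)(w+1)^2(w'+1)(w+w'+1)}\\
+\frac1{4w(w-1)\,[w']_2}.
\end{multline*}
The poles at $w=0$ and $w=1$ cancel in the sum, and the double pole at
$w=-1$ becomes simple.
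\end{Rmk}

\section{Vertex condition for the $I$-function}\label{S:vert}

We obtain $\mu^*I_X^\bS$ from $J_Y$ by applying two operators. The first
preserves the cone of $Y$, and the second carries it to a twisted cone.

\subsection{Two operators}\label{operators}
Let $\star_\tau$ be the big quantum product of $Y$. Put
$S_\tau(c):=z\partial_cJ_Y(z,\tau)$ for $c\in H^*(Y)$, and extend $S_\tau$
linearly to series with coefficients in $H^*(Y)[z]$. We use the following
standard properties; see \cite[Proposition 1]{CG}, \cite{G2} and
\cite[Appendix B]{CCIT1}.
\begin{itemize}
\item[(J1)] The string and divisor equations give
$J_D(z,u+c)=e^{c/z+D(c)}J_D(z,u)$ for a formal $c\in H^0(Y)\oplus H^2(Y)$.
\item[(J2)] We have $S_\tau(1)=J_Y(z,\tau)$ and
$z\partial_cS_\tau(c')=S_\tau(c\star_\tau c')$.
\item[(J3)] If $\tau$ and $P-1$ are inputs and $\tau$ is independent of
$z$, then $zS_\tau(P)=\cJ_Y(\bv)$ for some input $\bv$.
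\end{itemize}

In this subsection, series are in $Q$, $u$ and two further finite sets of
variables $y$ and $s=(s_\alpha)$.

\begin{Lemma}\label{flow}
Let $\partial_\alpha$ be commuting even vector fields in the variables
$u,y$, and let $\phi(\xi)\in\QQ[\xi,z][\![s]\!]$, $\xi=(\xi_\alpha)$,
vanish at $s=0$. If $\tau_0$ is an input independent of $z$, then
\[
z\,e^{\phi(z\partial)/z}J_Y(z,\tau_0)\ =\ \cJ_Y(\bv)
\]
for some input $\bv$.
\end{Lemma}

\begin{proof}
We look for power series $\tau(\theta)$ and $P(\theta)$ in a parameter
$\theta$, with $\tau(0)=\tau_0$ and $P(0)=1$, such that
\begin{equation}\label{ode}
z\partial_\theta\,S_\tau(P)\ =\ \phi(z\partial)\,S_\tau(P).
\end{equation}
By (J2), $z\partial_\alpha\circ S_\tau=S_\tau\circ\nabla_\alpha$, where
$\nabla_\alpha=z\partial_\alpha+(\partial_\alpha\tau)\star_\tau$, and
similarly for $\partial_\theta$. Put $U:=\phi(\nabla)P$ and denote
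$\partial_\theta$ by a dot. Then \eqref{ode} holds if
$z\dot P+\dot\tau\star_\tau P=U$, and hence if
\[
\dot\tau\ =\ (U|_{z=0})\star_\tau(P|_{z=0})^{-1},\qquad
\dot P\ =\ z^{-1}\big(U-\dot\tau\star_\tau P\big),
\]
with the inverse taken for $\star_\tau$.

These equations determine $\tau$ and $P$ recursively in powers of
$\theta$. The first keeps $\tau$ independent of $z$. It also makes
$U-\dot\tau\star_\tau P$ divisible by $z$, so $P$ has coefficients in
$H^*(Y)[z]$. Since $\phi$ vanishes at $s=0$, induction shows that the
coefficients of $\theta^k$ in $\tau$ and $P$ lie in the ideal $(s)^k$. So
we may set $\theta=1$. By \eqref{ode} we then have
$S_\tau(P)=e^{\phi(z\partial)/z}J_Y(z,\tau_0)$, and (J3) applies.
\end{proof}

Now let $E_\alpha$ be line bundles on $Y$, with $\rho_\alpha=c_1(E_\alpha)$,
and let $\epsilon_\alpha=\pm1$. Write $c_s=\sum_js^jc_j$ for the Chern
polynomial. Define $\cJ^\Theta$ by \eqref{cone} for $Z=Y$, with the
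virtual class multiplied by
\[
\Theta\ :=\ \prod_\alpha
c_{s_\alpha}\big(\ev_0^*E_\alpha-R\varpi_*f^*E_\alpha\big)^{\epsilon_\alpha}.
\]
From now on we take
\[
\phi(\xi):=\sum_\alpha\epsilon_\alpha\,g(\xi_\alpha,s_\alpha),\qquad
g(\xi,s):=\frac{z\partial_\xi}{1-e^{-z\partial_\xi}}
\int_0^\xi\log(1+s\eta)\,d\eta .
\]
The series $g$ lies in $s\,\QQ[\xi,z][\![s]\!]$ and satisfies
$g(\xi,s)-g(\xi-z,s)=z\log(1+s\xi)$. Hence, for every $k\in\ZZ$,
\begin{equation}\label{difference}
e^{(g(\xi+kz,s)-g(\xi,s))/z}\ =\ s^k\,[s^{-1}+\xi]_k ,
\end{equation}
which is a product of factors $(1+s(\xi+jz))^{\pm1}$.

\begin{Thm}[{Quantum Riemann--Roch, \cite[Corollary 4]{CG}}]\label{QRR}
For every input $\bv$ there is an input $\bw$ such that
$e^{\phi(\rho)/z}\cJ_Y(\bv)=\cJ^\Theta(\bw)$.
\end{Thm}

See \cite{T} for the statement with several twisting classes. Compared
with \cite{CG}, we have replaced $z$ by $-z$. We have also not rescaled
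the twisted theory by the square root of the twisting class, which
accounts for the term $\frac z2\log(1+s\xi)$ of $g$.

\subsection{The vertex condition}

\begin{Prop}\label{vertI}
The vertex condition holds for $I_X^\bS$.
\end{Prop}

\begin{proof}
Fix $\mu$.

\subsubsection*{Step 1: rewriting $\mu^*I_X^\bS$}
The arrays contributing to \eqref{Imu} are parametrised by $D$ and the
integers $m_{i,j}\ge0$ of \eqref{m}, through
\[
d_{i,j}\ =\ -D(L_j)+m_{i,j}+\dots+m_{n,j}.
\]
Let $\alpha$ run over the brackets in \eqref{Ad} whose argument at
$x=x^\mu(h)$ is nonzero. Put $\epsilon_\alpha=1$ for a bracket in the
denominator and $\epsilon_\alpha=-1$ for one in the numerator. If the
argument is $h_j-h_{j'}$, put $E_\alpha=L_j^\vee\otimes L_{j'}$ and
$\kappa_\alpha=\lambda_j-\lambda_{j'}$. The bracket is then
\[
[\kappa_\alpha+\rho_\alpha]_{k_\alpha},\qquad
k_\alpha=D(\rho_\alpha)+\ell_\alpha(m),
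\]
for an integral linear form
$\ell_\alpha(m)=\sum\ell_\alpha^{i,j}m_{i,j}$. The cancellation which led
to \eqref{B} shows that $\sum_\alpha\epsilon_\alpha E_\alpha=N_\mu$ in
equivariant $K$-theory. By (J1), formula \eqref{Imu} becomes
\begin{equation}\label{Ifixed}
\mu^*I_X^\bS\ =\ \sum_{D,m}q^{\mu_*D}J_D(z,u+\mu^*\bt)\,
\frac{\hat y^m}{m!\,z^{|m|}}
\prod_\alpha[\kappa_\alpha+\rho_\alpha]_{k_\alpha}^{-\epsilon_\alpha}.
\end{equation}
Here we use multi-index notation, and $\hat y_{i,j}$ is the product of the
$q_{i'}e^{t_{i'}}$ over all $i'\le i$ with $j\in I^\mu_{i'}$. It has
positive order.

\subsubsection*{Step 2: a universal identity}
With independent variables $Q$, $u$, $y_{i,j}$ and $s_\alpha$, put
\[
\tilde I\ :=\ \sum_{D,m}Q^DJ_D(z,u)\,\frac{y^m}{m!\,z^{|m|}}
\prod_\alpha\big(s_\alpha^{k_\alpha}\,
[s_\alpha^{-1}+\rho_\alpha]_{k_\alpha}\big)^{-\epsilon_\alpha}.
\]
By (J1), the same sum without the last product is
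$J_Y(z,u+\sum y_{i,j})$. Let
\[
\partial_\alpha\ :=\ \partial_{\rho_\alpha}
+\sum_{i,j}\ell_\alpha^{i,j}\,y_{i,j}\frac{\partial}{\partial y_{i,j}},
\]
where $\partial_{\rho_\alpha}$ differentiates in $u$ in the direction
$\rho_\alpha$. These vector fields commute. By (J1) again,
$z\partial_\alpha$ multiplies $J_Dy^m$ by $\rho_\alpha+k_\alpha z$. So
\eqref{difference} gives
\[
\tilde I\ =\ e^{\phi(\rho)/z}\,e^{-\phi(z\partial)/z}\,
J_Y\Big(z,u+\sum y_{i,j}\Big).
\]
Lemma \ref{flow}, applied to $-\phi$, and Theorem \ref{QRR} show that
\begin{equation}\label{universal}
z\tilde I\ =\ \cJ^\Theta(\bw),
\end{equation}
where $z+\bw$ is necessarily the part of $z\tilde I$ with nonnegative
powers of $z$.

\subsubsection*{Step 3: specialisation}
Since the $\rho_\alpha$ are nilpotent, the coefficient in $\tilde I$ of
each monomial in $Q,u,y,z^{\pm1}$ is a polynomial in $s$. The same is
therefore true for $\bw$. Moreover $\bw$ vanishes at $Q=u=y=0$, and on
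each moduli space the $\psi$-classes are nilpotent and $\Theta$ is a
polynomial in $s$. So each coefficient of \eqref{universal} is an identity
between finite sums of polynomials in $s$, and we may set
$s_\alpha=1/\kappa_\alpha$. This turns each factor
$(1+s_\alpha(\rho_\alpha+jz))^{-1}$ into its Taylor expansion at $z=0$.

Next we make the substitutions
\begin{gather*}
Q^D\mapsto q^{\mu_*D}\prod_\alpha
\kappa_\alpha^{-\epsilon_\alpha D(\rho_\alpha)},\qquad
y^m\mapsto\hat y^m\prod_\alpha
\kappa_\alpha^{-\epsilon_\alpha\ell_\alpha(m)},\\
u\mapsto u+\mu^*\bt .
\end{gather*}
By \eqref{Ifixed}, the left side of \eqref{universal} becomes the Laurent
expansion of $z\mu^*I_X^\bS$ at $z=0$. The class
$\ev_0^*E_\alpha-R\varpi_*f^*E_\alpha$ has rank $-D(\rho_\alpha)$ and
$\bS$-weight $\kappa_\alpha$, so
\[
\prod_\alpha\kappa_\alpha^{-\epsilon_\alpha D(\rho_\alpha)}\cdot
\Theta|_{s=1/\kappa}\ =\ e_\bS\big(\ev_0^*N_\mu-R\varpi_*f^*N_\mu\big).
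\]
Thus the right side becomes $\cJ^\mu$ of an input.
\end{proof}

\begin{proof}[Proof of Theorems \ref{eqmain} and \ref{main}]
By Lemma \ref{range}, the term of order zero of $I_X^\bS$ is $1$.
Corollary \ref{recI}, Proposition \ref{vertI} and Theorem \ref{char} give
\[
zI_X^\bS\ =\ \cJ_X^\bS(\bv),
\]
where $z+\bv$ is the polynomial part of $zI_X^\bS$. This is Theorem
\ref{eqmain}.

By \S\ref{restriction}, $\bv$ has coefficients in $H_\bS^*(X)[z]$. Since
$H_\bS^*(X)$ is free over $\QQ[\lambda]$, the identity holds with
coefficients in $H_\bS^*(X)(\!(z^{-1})\!)$. Setting $\lambda=0$ gives
$zI_X=\cJ_X(\bv|_{\lambda=0})$, which is Theorem \ref{main}.
\end{proof}

\end{document}
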